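\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amscd,setspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Inverse limits by lifting morphisms]{Inverse limit representations of nilspaces by lifting morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilspace is a compact space carrying closed families of cubes that obey a completion axiom.
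Gutman, Manners and Varj\'u, extending work of Antol\'\i n Camarena and Szegedy, proved that a nilspace
whose spaces of cubes are all connected is an inverse limit of nilmanifolds, along maps induced by
surjective homomorphisms of filtered Lie groups.

We give a short proof of this theorem, starting from the description of a nilspace as a tower of
abelian bundles. It rests on a single lifting principle for morphisms, whose constants do not depend
on the domain. The same argument gives the inverse limit theorem for arbitrary nilspaces, and its
version for minimal group actions.
\end{abstract}

\keywords{Nilspace, nilmanifold, inverse limit, fibration, nilsystem.}
\maketitle
\tableofcontents

\section{Introduction}\label{sc:intro}

Nilspaces axiomatize the parallelepipeds of an abelian group, and more generally those of a nilmanifold.
They go back to Host and Kra \cite{HK08}, and their structure theory was founded by Antol\'\i n Camarena
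and Szegedy \cite{CS12}. Candela \cite{Can1,Can2} wrote a detailed account of that work. Gutman, Manners
and Varj\'u \cite{GMV1,GMV2,GMV3} gave other proofs and stronger results.

The theory has two stages. The first, the weak structure theorem, presents a nilspace as a tower of
principal bundles with compact abelian groups. The second produces Lie groups from this tower, and ends
with the main theorem of \cite{GMV3}: if all the cube spaces of a nilspace are connected, then it is an
inverse limit of nilmanifolds, and the connecting maps come from group homomorphisms. The precise
statement is Theorem \ref{th:main} below.

Our aim is to simplify the second stage. We assume the weak structure theorem, some formal properties of
cubes and translations, and classical facts about topological groups. Everything else is proved here,
including what is needed about cocycles and the representation of Lie-fibered nilspaces as nilmanifolds,
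both of which \cite{GMV3} imports from \cite{GMV2}. A reader who knows the definitions can start at
Section \ref{sc:intro-invlim}.

\subsection{Cubespaces and nilspaces}

A map $\{0,1\}^m\to\{0,1\}^n$ is a {\bf morphism of discrete cubes} if each of its coordinates has one of
the forms $0$, $1$, $\om_j$, $1-\om_j$. An $n$-{\bf configuration} in $X$ is a map $\{0,1\}^n\to X$.
A {\bf cubespace} is a non-empty compact metric space $X$ with closed sets $C^n(X)$ of $n$-configurations,
called {\bf cubes}, such that $C^0(X)=X$ and cubes are preserved by precomposition with morphisms of
discrete cubes. A {\bf morphism} of cubespaces is a continuous map taking cubes to cubes. A closed subset
is given the cubes that it contains, and a quotient by a closed equivalence relation is given the images
of cubes.

Let $S\subseteq\{0,1\}^n$ be downward closed. A map $S\to X$ is a {\bf partial cube} if it restricts to a
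cube on the face $\{\om\le\nu\}$ for each $\nu\in S$. It is a {\bf corner} if
$S=\{0,1\}^n\setminus\{\vec1\}$. A morphism $\f:X\to Y$ is a {\bf fibration} if, for every corner
$\lambda$ in $X$ of any dimension $n\ge0$, each cube extending $\f(\lambda)$ is the image of a cube
extending $\lambda$.

We call $X$ a {\bf nilspace of degree at most $s$} if every pair of points is a $1$-cube
({\bf ergodicity}), every corner extends to a cube, and this extension is unique in dimension $s+1$.
Thus our nilspaces are always compact and ergodic, and a nilspace of degree $0$ is a point. A nilspace is
{\bf strongly connected} if $C^n(X)$ is connected for every $n\ge0$.

For $k$-configurations $v,w$, we write $[v,w]$ for the $(k+1)$-configuration with $v$ and $w$ on the
faces $\{\om_j=0\}$ and $\{\om_j=1\}$. Any coordinate $j$ may be used. We write $\llcorner^i(v;w)$ for
the configuration on $\{0,1\}^i\times\{0,1\}^k$ whose value at $(\om,\eta)$ is $w(\eta)$ if $\om=\vec1$,
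and $v(\eta)$ otherwise. In particular $\llcorner^0(v;w)=w$.

We use the following standard facts.
\begin{itemize}
\item[(N1)] Let $\f:X\to Y$ be a fibration, let $S\subseteq T$ be downward closed, and let $c:T\to Y$ be
a partial cube. Then a partial cube $S\to X$ lifting $c|_S$ extends to a partial cube lifting $c$.
In particular, cubes and corners lift along fibrations, and partial cubes in a nilspace extend to cubes.
\item[(N2)] If $\f$ is a fibration, then $\chi\circ\f$ is a fibration if and only if $\chi$ is. If the
domain of a fibration is a nilspace of degree at most $s$, then so are its image and its fibers.
\item[(N3)] In a nilspace, if $[v,w]$ and $[w,w']$ are cubes, then so is $[v,w']$ ({\bf gluing}).
If the degree is at most $s$, then a configuration of dimension at least $s+1$ is a cube as soon as its
$(s+1)$-dimensional faces are.
\end{itemize}
One proves (N1) by adding a vertex at a time, and (N2) follows from (N1) and the definitions.
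For (N3), see \cite[Propositions 6.2 and 3.11]{GMV1}.

\subsection{Canonical factors and structure groups}

For points of a nilspace, write $x\sim_i y$ if some corner of dimension $s'=i+1$ is completed to a cube
both by $x$ and by $y$. This is a closed equivalence relation, and it holds exactly when
$\llcorner^{i+1}(x;y)$ is a cube \cite[Proposition 6.3 and Lemma 6.6]{GMV1}.

For a configuration $a$ in a compact abelian group $A$, put
\[
\partial a=\sum_\om(-1)^{|\om|}a(\om),\qquad\text{where }|\om|=\sum_j\om_j .
\]
The nilspace $\cD_s(A)$ is the set $A$, with a configuration declared to be a cube when $\partial$
vanishes on each of its $(s+1)$-dimensional faces.

The next theorem is due to Antol\'\i n Camarena and Szegedy \cite{CS12}. See \cite[Theorem 5.4]{GMV1} for
this formulation and \cite{BR26} for a recent categorical proof.

\begin{thm}[Weak Structure Theorem]\label{th:weak}
Let $X$ be a nilspace of degree at most $s$, where $s\ge1$, and let $\pi:X\to\pi(X)$ be the quotient by
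$\sim_{s-1}$. Then $\pi(X)$ is a nilspace of degree at most $s-1$, and the fibers of $\pi$ are the orbits
of a free continuous action of a compact abelian group $A=A_s(X)$. For $c\in C^n(X)$ and
$a:\{0,1\}^n\to A$, the configuration $a.c$ is a cube if and only if $a\in C^n(\cD_s(A))$.
\end{thm}

We call $A_s(X)$ the {\bf top structure group}. It is trivial if the degree is less than $s$.
The nilspace $X$ is {\bf Lie-fibered} if all the groups $A_s(X),A_{s-1}(\pi(X)),\ldots$ are Lie groups.
For us, Lie groups are second countable and may be disconnected.

We record one consequence of the theorem.
\begin{itemize}
\item[(N4)] A fibration $\f:X\to Y$ between nilspaces of degree at most $s$ maps each $\sim_i$-class onto
a $\sim_i$-class. For fixed $x\in X$, the formula $\f(a.x)=\beta(a).\f(x)$ defines a continuous surjective
homomorphism $\beta:A_s(X)\to A_s(Y)$.
\end{itemize}
The first claim is the fibration property for constant corners, and it shows that $\beta$ is a continuous
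surjection. For additivity, act on the constant $(s+1)$-cube at $x$ by $0,a,a',a+a'$ on one square and by
$0$ elsewhere. The result is a cube, and hence so is its image under $\f$.

\subsection{Host--Kra nilspaces and translations}

A {\bf filtration} $G_\bullet$ of degree at most $s$ is a chain of closed subgroups
$G=G_0=G_1\supseteq G_2\supseteq\ldots$ with $[G_i,G_j]\subseteq G_{i+j}$ and $G_{s+1}$ trivial.
For a face $F\subseteq\{0,1\}^n$, let $[g]_F$ be the configuration equal to $g$ on $F$ and to the identity
elsewhere. The group $\HK^n(G_\bullet)$ is generated by the $[g]_F$ with $F$ of codimension $i\ge0$ and
$g\in G_i$. A discrete subgroup $\Gamma$ of a filtered Lie group is {\bf compatible} with the filtration
if $\Gamma\cap G_i$ is cocompact in $G_i$ for all $i$. The {\bf Host--Kra nilspace}
$\HK(G_\bullet)/\Gamma$ is then the nilmanifold $G/\Gamma$, whose $n$-cubes are the images of the elements
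of $\HK^n(G_\bullet)$.

For $i\ge1$, an $i$-{\bf translation} of a nilspace $X$ is a homeomorphism $g$ such that $[g]_F$ takes
cubes to cubes for every face $F$ of codimension $i$. We give spaces of maps the uniform metric and put
$\|g\|=\dist(g,\Id)$. The $i$-translations form a second countable topological group $\Aut_i(X)$ of
automorphisms of $X$. If $X$ has degree at most $s$, these groups form a filtration of $\Aut_1(X)$ of
degree at most $s$; see \cite[Section 3.2.4]{Can1} and \cite[Section 2.3]{GMV2}. By Theorem \ref{th:weak},
$A_s(X)$ lies in $\Aut_s(X)$, so it is central in $\Aut_1(X)$. We write $\Aut_i^\circ(X)$ for the identity
component of $\Aut_i(X)$.

The first result that we reprove is \cite[Theorem 2.18]{GMV2}, which extends \cite[Theorem 7]{CS12}.

\begin{thm}\label{th:toral}
Let $X$ be a strongly connected Lie-fibered nilspace of degree at most $s$, and let $x_0\in X$.
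Then $G=\Aut_1^\circ(X)$ is a Lie group, the groups $G_i=\Aut_i^\circ(X)$ form a filtration of degree at
most $s$, and the stabilizer $\Gamma\subseteq G$ of $x_0$ is discrete and compatible with it.
The map $g\Gamma\mapsto g(x_0)$ is an isomorphism $\HK(G_\bullet)/\Gamma\to X$.
\end{thm}

\subsection{Inverse limits}\label{sc:intro-invlim}

The second result is \cite[Theorem 4]{CS12} and \cite[Theorem 1.27]{GMV3}. In an inverse limit of
cubespaces, a configuration is a cube when all its projections are.

\begin{thm}[Inverse Limit Theorem]\label{th:invlim}
For every nilspace $X$ there are Lie-fibered nilspaces $X_n$ and fibrations $\f_n:X\to X_n$ and
$\f_{m,n}:X_n\to X_m$, for $m\le n$, such that $\f_m=\f_{m,n}\circ\f_n$ and the induced map
$X\to\varprojlim X_n$ is an isomorphism.
\end{thm}

Induction on the degree leads to the following problem. Suppose that the top structure group of $X$ is
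Lie, and that $\theta$ is a fibration of $B=\pi(X)$ with small fibers. One has to find a nilspace $Y$
completing the square
\[
\begin{CD}
X @>{\f}>> Y\\
@V{\pi}VV @VV{\pi}V\\
B @>{\theta}>> B'.
\end{CD}
\]

In \cite{CS12,Can2}, the space $Y$ is built from a measurable cocycle, using a correspondence between such
cocycles and compact extensions. In \cite{GMV3}, it is the quotient of $X$ by ``straight classes'', which
are found by straightening local sections near each cube of $B$. That step needs a cocycle theorem for
fibrations between cubespaces that need not be nilspaces, and hence a relative version of the weak
structure theory. Further arguments show that the quotient map is a fibration and that a doubly indexed
family of quotients is compatible.

We work instead on the fiber product
\[
Z=\{(x,b)\in X\times B:\theta(\pi(x))=\theta(b)\},
\]
which is an ordinary nilspace. It has two morphisms to $B$, namely $\pi(x)$ and $b$. They are uniformly
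close, and the first visibly lifts to $X$. Our lifting principle says that \emph{a morphism close to a
liftable one has a nearby lift, unique up to a constant in the top structure group}. So we get a morphism
$\tau:Z\to X$ that moves $x$ into the fiber over $b$. Uniqueness gives
\[
\tau(x,\pi(x))=x,\qquad \tau(\tau(x,b),b')=\tau(x,b'),
\]
and $Y$ is obtained by identifying $x$ with the points $\tau(x,b)$. Since $\tau$ is a globally defined
morphism, it is immediate that this relation is closed and that $\f$ is a fibration. Uniqueness also
provides the connecting maps, so the quotients need not be constructed compatibly.

\subsection{Equivariance and the main theorem}

The third result is \cite[Theorem 1.28]{GMV3}.

\begin{thm}\label{th:functor}
Let $\f:X\to Y$ be a fibration of Lie-fibered nilspaces. For every $i\ge1$, the rule
$(\f_*g)\circ\f=\f\circ g$ defines a continuous surjective homomorphism
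$\f_*:\Aut_i^\circ(X)\to\Aut_i^\circ(Y)$.
\end{thm}

The proof in \cite{GMV3} is inductive. It splits $\f$ into a vertical and a horizontal fibration and treats
the latter with straight classes. Here we only observe that, for small $g$, the morphism $\f\circ g$ is
nearly constant on each fiber of $\f$, and therefore constant there.

Together, these three results give the main theorem, \cite[Theorem 1.29]{GMV3}.

\begin{thm}\label{th:main}
Let $X$ be a strongly connected nilspace of degree at most $s$. Then there are
\begin{itemize}
\item connected Lie groups $G^{(n)}$, with filtrations $G^{(n)}_\bullet$ of degree at most $s$ by
connected subgroups,
\item discrete cocompact subgroups $\Gamma^{(n)}\subseteq G^{(n)}$ compatible with these filtrations, and
\item continuous surjective homomorphisms $\psi_{m,n}:G^{(n)}\to G^{(m)}$ for $m\le n$,
\end{itemize}
with the following properties:
\begin{itemize}
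\item $\psi_{m,n}(G_i^{(n)})=G_i^{(m)}$ for all $i$, and $\psi_{m,n}(\Gamma^{(n)})\subseteq\Gamma^{(m)}$;
\item the maps induced by the $\psi_{m,n}$ between the nilspaces $\HK(G^{(n)}_\bullet)/\Gamma^{(n)}$ form
an inverse system of fibrations;
\item $X$ is isomorphic, as a compact cubespace, to the limit of this system.
\end{itemize}
\end{thm}

One more identity for $\tau$ yields the dynamical form of the theorem.

\begin{thm}\label{th:dyn}
Let $X$ be a nilspace of degree at most $s$. Let $H$ be a topological group in which some compact set
generates a dense subgroup, and let $H$ act minimally on $X$ through a continuous homomorphism
$H\to\Aut_1(X)$.

Then there are nilpotent Lie groups $G^{(n)}$ of class at most $s$, discrete cocompact subgroups
$\Gamma^{(n)}$, and continuous homomorphisms $\alpha_n:H\to G^{(n)}$ and $\psi_{m,n}:G^{(n)}\to G^{(m)}$,
such that $\psi_{m,n}(\Gamma^{(n)})\subseteq\Gamma^{(m)}$, $\alpha_m=\psi_{m,n}\circ\alpha_n$, and $(H,X)$
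is the inverse limit of the systems $(H,G^{(n)}/\Gamma^{(n)})$ along the induced maps.
\end{thm}

By a theorem of Glasner, Gutman and Ye \cite{GGY}, a minimal system whose regionally proximal relation of
order $s$ is trivial is a nilspace of degree at most $s$, on which the group acts by translations.
This is how Theorem \ref{th:dyn} gives \cite[Theorem 1.30]{GMV3}, which for $H=\Z$ goes back to Host, Kra
and Maass \cite{HKM10}.

\subsection{Sources of the ideas}

The theorems above are all known. What we believe to be new is the construction of $Y$ by lifting a
morphism on the fiber product, and the resulting derivation of all these theorems from one principle.
The ingredients have the following origins.

That small cocycles are coboundaries, and that small polynomials are constant, is due to Antol\'\i n
Camarena and Szegedy \cite[Lemma 3.19 and Corollary 3.2]{CS12}. Our proof of Lemma \ref{lem:cocycle} is a
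condensed form of their averaging over subdivided cubes, and the lifting principle is close to their
rigidity theorem for approximate morphisms. Lemma \ref{lem:section} is Gleason's argument for local
sections \cite{Gle50}. The discrepancy, and its use to correct a continuous lift, are taken from
\cite{GMV2,GMV3}. The classes that we collapse are the straight classes of \cite{GMV3}. Our proof of
Theorem \ref{th:toral} follows the plan of \cite{CS12,GMV2}.

The last assertion of Corollary \ref{cor:rigid} is due to Candela, Gonz\'alez-S\'anchez and Szegedy
\cite[Lemma 3.4]{CGS}. They combine it with the inverse limit theorem to factor morphisms through
Lie-fibered quotients, and then use fiber products to make these quotients equivariant. We borrow their
factoring argument and use it inside the proof of the inverse limit theorem. Van Den Eeckhaut and
Jamneshan \cite{VJ26} use the absence of small subnilmanifolds in a similar way, to make small rotations
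descend to factors. Finally, $\tau$ is a descent datum in the sense of Grothendieck, and an analogous
continuity under inverse limits is known in group cohomology \cite{AM13}.

\section{Lifting morphisms}\label{sc:lifting}

Throughout this section, $X$ is a nilspace of degree at most $s$, where $s\ge1$, whose top structure group
$A$ is Lie. We put $B=\pi(X)$. The lifting principle consists of the next two propositions. It is essential
that their constants do not depend on the nilspace $Z$.

\begin{prp}[Uniqueness]\label{prp:unique}
There is $\kappa=\kappa(X)>0$ with the following property. If $f,g:Z\to X$ are morphisms from a nilspace,
with $\pi f=\pi g$ and $\dist(f,g)\le\kappa$, then $g=a.f$ for a constant $a\in A$. In particular, $f=g$
if they agree at one point.
\end{prp}

\begin{prp}[Existence]\label{prp:exist}
For every $\ve>0$ there is $\delta=\delta(X,\ve)>0$ with the following property. Let $Z$ be a nilspace,
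$f:Z\to X$ a morphism, and $\bar g:Z\to B$ a continuous map with $\dist(\pi f,\bar g)\le\delta$.
Let $0\le i\le s$, and suppose that $\llcorner^i(\pi f(c);\bar g(c))$ is a cube for all
$c\in C^{s+1-i}(Z)$.

Then there is a continuous map $g:Z\to X$ with $\pi g=\bar g$ and $\dist(f,g)\le\ve$, such that
$\llcorner^i(f(c);g(c))$ is a cube for all $c\in C^{s+1-i}(Z)$.
\end{prp}

For $i=0$, the two conditions on cubes say that $\bar g$ and $g$ are morphisms. This follows from (N3),
as every cube of lower dimension is a face of an $(s+1)$-cube. Only this case is needed for Theorem
\ref{th:invlim}. The cases $i\ge1$ will produce translations.

\begin{cor}\label{cor:rigid}
For every Lie-fibered nilspace $Y$ there is $\kappa'(Y)>0$ such that two morphisms from a nilspace to $Y$
are equal if they are within distance $\kappa'(Y)$ and agree at one point. In particular, such a morphism
is constant if its image has diameter at most $\kappa'(Y)$.
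\end{cor}

\begin{proof}
By induction on the degree and the uniform continuity of $\pi$, the two morphisms have the same projection
to $\pi(Y)$. Now apply Proposition \ref{prp:unique}.
\end{proof}

\subsection{Uniqueness of lifts}

Write $A$ as the product of $(\R/\Z)^d$ and finitely many finite cyclic groups. For $a$ in the identity
component, let $|a|$ be the least $\ell^\infty$ norm of a representative in $\R^d$. Put $|a|=1$ for other
$a$. Since $X$ and $A$ are compact and the action is free, $\dist(x,a.x)$ is small if and only if $|a|$ is
small, uniformly in $x$.

For a function $u$ from $Z$ to an abelian group and $c\in C^k(Z)$, we write
$\partial^ku(c)=\partial(u\circ c)$.

\begin{proof}[Proof of Proposition \ref{prp:unique}]
Write $g=u.f$ with $u:Z\to A$, and take $\kappa$ small enough to force $|u|\le2^{-s-2}$. Theorem
\ref{th:weak} gives $\partial^{s+1}u=0$. We show that $\partial^{k+1}u=0$ implies $\partial^ku=0$, for
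$1\le k\le s$.

Let $[v,w]$ be a $k$-cube of $Z$. By (N1), there is $w'$ such that $[[v,w],[w,w']]$ is a cube. Hence
$\partial^ku([w,w'])=\partial^ku([v,w])$. By gluing, $[v,w']$ is a cube, and
\[
\partial^ku([v,w'])=\partial^ku([v,w])+\partial^ku([w,w'])=2\,\partial^ku([v,w]).
\]
So the set of values of $\partial^ku$ is closed under doubling. Each value $a$ has $|a|\le1/4$, and
therefore $|2a|=2|a|$. This is possible only if all the values are $0$.

We conclude that $\partial^1u=0$, so $u$ is constant by ergodicity.
\end{proof}

\subsection{Averaging cocycles}

Let $k\ge1$. A $k$-{\bf cocycle} on a nilspace $Z$ is a continuous function $\rho$ from $C^k(Z)$ to an
abelian group that is additive in each of the $k$ coordinates:
\[
\rho([v,w'])=\rho([v,w])+\rho([w,w'])\qquad\text{for all cubes }[v,w],\ [w,w'].
\]

\begin{lem}\label{lem:cocycle}
Let $\rho:C^k(Z)\to A$ be a cocycle with $\sup|\rho|\le1/4$. Then $\rho=\partial^ku$ for a continuous
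function $u:Z\to A$ with $\sup|u|\le\sup|\rho|$.
\end{lem}

\begin{proof}
Lift $\rho$ to a continuous function with values in $[-1/4,1/4]^d$. The lift is additive, since its defect
is an integer vector of norm at most $3/4$. So we may regard $\rho$ as an $\R^d$-valued cocycle.

For $c\in C^n(Z)$, let
\[
E(c)=\{q\in C^{n+k}(Z):q(\om,\vec0)=c(\om)\text{ for all }\om\in\{0,1\}^n\}.
\]
In particular, for a point $x$, the set $E(x)$ consists of the $k$-cubes with $x$ at $\vec0$. For
$c\in C^k(Z)$, $q\in E(c)$ and $\om\in\{0,1\}^k$, define $q_\om\in E(c(\om))$ by
$q_\om(\eta)=q(\om\vee\eta,\eta)$, where $\vee$ is the coordinatewise maximum. We claim that
\begin{equation}\label{eq:subdivide}
\rho(c)=\sum_{\om\in\{0,1\}^k}(-1)^{|\om|}\rho(q_\om).
\end{equation}
View the domain of $q$ as a product of $k$ squares, with coordinates $(\om_j,\eta_j)$. A choice of an
ordered pair of vertices in each square selects a $k$-cube from $q$, and choosing $(00,10)$ in every square
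gives $c$. When evaluating $\rho$, additivity lets us replace the pair $(00,10)$ in any one square by the
difference of the pairs $(00,11)$ and $(10,11)$. Doing so in all $k$ squares gives \eqref{eq:subdivide}.

It now suffices to find probability measures $\mu_c$ on the sets $E(c)$ such that
\begin{enumerate}
\item the map $x\mapsto\mu_x$ is weak-$*$ continuous on $Z$;
\item for $c\in C^k(Z)$, the map $q\mapsto q_\om$ takes $\mu_c$ to $\mu_{c(\om)}$.
\end{enumerate}
Indeed, $u(x)=\int\rho\,d\mu_x$ is then continuous and bounded by $\sup|\rho|$, and integrating
\eqref{eq:subdivide} against $\mu_c$ gives $\rho=\partial^ku$.

We construct the measures by induction on the degree $t$ of $Z$, the case $t=0$ being trivial. Let $L_n$
be the compact group of all $a\in C^{n+k}(\cD_t(A_t(Z)))$ with $a(\cdot,\vec0)=0$. For $c\in C^n(Z)$, the
map $\pi:E(c)\to E(\pi(c))$ is onto. To see this, lift a given element to a cube $q$, write
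$c=a.q(\cdot,\vec0)$, and replace $q$ by $(\om,\eta)\mapsto a(\om).q(\om,\eta)$, which is a cube by
Theorem \ref{th:weak}. By the same theorem, the fibers of this map are the $L_n$-orbits. Hence there is
exactly one $L_n$-invariant probability measure on $E(c)$ projecting to $\mu_{\pi(c)}$, obtained by
placing Haar measure on each orbit. This is $\mu_c$.

Both properties follow from this characterization and the induction hypothesis. If $x_j\to x$, then every
limit point of $\mu_{x_j}$ is supported on $E(x)$, is $L_0$-invariant, and projects to $\mu_{\pi(x)}$.
This proves (1). The image measure in (2) projects to $\mu_{\pi(c(\om))}$. It is $L_0$-invariant, because
for $a\in L_0$ the element $(\om',\eta)\mapsto a(\eta)$ of $L_k$ changes $q_\om$ to $a.q_\om$. This
proves (2).
\end{proof}

\subsection{Existence of lifts}

We first lift continuously, without regard to cubes.

\begin{lem}\label{lem:section}
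There is a continuous map $\sigma$ to $X$, defined on a neighborhood of the graph of $\pi$ in $X\times B$,
such that $\pi(\sigma(x,b))=b$ and $\sigma(x,\pi(x))=x$.
\end{lem}

\begin{proof}
In this proof we write $A$ multiplicatively, as a product of circles and groups of roots of unity inside
$\CC^m$. Taking the nearest point in each coordinate gives a continuous retraction $r:V\to A$ of an
$A$-invariant open set $V\supseteq A$, with $r(az)=ar(z)$.

By Tietze's theorem, the function $(x,a.x)\mapsto a$ extends to a continuous map
$\Phi:X\times X\to\CC^m$. Replacing $\Phi(x,y)$ by $\int_Aa^{-1}\Phi(x,a.y)\,da$, we get
$\Phi(x,a.y)=a\Phi(x,y)$ and $\Phi(x,x)=1$. On the open set $\Phi^{-1}(V)$, the point
$r(\Phi(x,y))^{-1}.y$ is unchanged when $y$ is replaced by $a.y$. So it is a continuous function
$\sigma(x,\pi(y))$ of $x$ and $\pi(y)$, and this function has the required properties.
\end{proof}

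Next we measure how far a configuration is from being a cube. An $(s+1)$-configuration $c$ in $X$ lying
over a cube of $B$ can be written as $c=a.c_0$ with $c_0$ a cube. Its {\bf discrepancy} is
$D(c)=\partial a$. By Theorem \ref{th:weak}, this is well defined, it vanishes exactly when $c$ is a cube,
and
\begin{equation}\label{eq:D-shift}
D(a.c)=D(c)+\partial a .
\end{equation}
The map $(a,c_0)\mapsto a.c_0$ is a continuous surjection from a compact space onto the domain of $D$, so
$D$ is uniformly continuous. Moreover, if $[v,w]$ and $[w,w']$ lie over cubes, then
\begin{equation}\label{eq:D-add}
D([v,w'])=D([v,w])+D([w,w']).
\end{equation}
Indeed, by \eqref{eq:D-shift}, acting by $A$ on a vertex of $v$ or of $w'$ changes both sides equally.
So we may assume that $[v,w]$ and $[w,w']$ are cubes, and then \eqref{eq:D-add} is the gluing property.

\begin{proof}[Proof of Proposition \ref{prp:exist}]
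Put $k=s+1-i$. For small $\delta$, we can define
\[
g_0(z)=\sigma(f(z),\bar g(z)),\qquad
\rho(c)=D\big(\llcorner^i(f(c);g_0(c))\big)\quad\text{for }c\in C^k(Z).
\]
By \eqref{eq:D-add}, $\rho$ is a cocycle. As $\delta\to0$, we have $\dist(f,g_0)\to0$. Since
$\llcorner^i(f(c);f(c))$ is a cube, we also have $\sup|\rho|\to0$. The rates depend only on $\sigma$ and
$D$, and so only on $X$.

Lemma \ref{lem:cocycle} gives $\rho=\partial^ku$ with $\sup|u|\le\sup|\rho|$. Put $g=((-1)^{i+1}u).g_0$.
Then $\pi g=\bar g$, and $\dist(f,g)\le\ve$ if $\delta$ is small enough in terms of $X$ and $\ve$.
By \eqref{eq:D-shift},
\[
D\big(\llcorner^i(f(c);g(c))\big)=\rho(c)-\partial^ku(c)=0.\qedhere
\]
\end{proof}

\section{Inverse limits of cubespaces}\label{sc:invlim}

We now prove Theorem \ref{th:invlim}. Call a map $\ve$-{\bf fine} if its fibers have diameter at most
$\ve$.

\begin{prp}\label{prp:fine}
For every nilspace $X$ and every $\ve>0$, there is an $\ve$-fine fibration from $X$ onto a Lie-fibered
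nilspace.
\end{prp}

\begin{proof}[Proof of Theorem \ref{th:invlim}, assuming Proposition \ref{prp:fine}]
Choose $(1/n)$-fine fibrations $\f_n:X\to X_n$ onto Lie-fibered nilspaces, one after another. Take
$\f_{n+1}$ so fine that $\f_n$ maps each of its fibers to a set of diameter at most $\kappa'(X_n)$. These
fibers are nilspaces, so $\f_n$ is constant on them by Corollary \ref{cor:rigid}. Hence
$\f_m=\f_{m,n}\circ\f_n$ for unique continuous maps $\f_{m,n}$, which are fibrations by (N2).

The map $X\to\varprojlim X_n$ is injective by fineness and surjective by compactness, so it is a
homeomorphism. If $\f_n(c)$ is a cube for all $n$, then by (N1) the configuration $c$ is within $1/n$ of
a cube for all $n$. So $c$ is a cube.
\end{proof}

We prove Proposition \ref{prp:fine} by induction on the degree. Let $X$ have degree at most $s$, where
$s\ge1$, and assume the proposition for degree at most $s-1$.

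\subsection{Reduction to a Lie top structure group}\label{sc:reduce}

The characters of $A=A_s(X)$ separate points, so each neighborhood of $0$ contains the common kernel of
finitely many of them. Thus there is a closed subgroup $K$ such that $A/K$ is Lie and $X\to X/K$ is
$(\ve/2)$-fine.

This map is a fibration. Suppose that a corner $\lambda$ and a cube $c$ of $X$ satisfy $\lambda=a.c$ away
from $\vec1$, where $a$ takes values in $K$. By Theorem \ref{th:weak}, $a$ is a corner of $\cD_s(K)$.
If we complete it, then $a.c$ is a cube that extends $\lambda$ and has the same image as $c$.

By (N2) and (N4), $X/K$ is a nilspace of degree at most $s$ whose top structure group is a quotient of
$A/K$. By compactness, composing $X\to X/K$ with a sufficiently fine map gives an $\ve$-fine map. So we may
replace $X$ by $X/K$, and assume that $A$ is Lie.

\subsection{Transport between fibers}\label{sc:transport}

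We may assume that $3\ve\le\kappa=\kappa(X)$. Let $\delta=\delta(X,\ve/2)$ be as in Proposition
\ref{prp:exist}. By induction, there is a $\delta$-fine fibration $\theta:B=\pi(X)\to B'$ with $B'$
Lie-fibered. Put
\[
Z=\{(x,b)\in X\times B:\theta\pi(x)=\theta(b)\},
\]
and call a configuration in $Z$ a cube if both its components are cubes. Then $Z$ is a nilspace.
Ergodicity and uniqueness of completion are inherited from $X$ and $B$. To complete a corner, complete its
first component to a cube $c$, and then use the fibration $\theta$ to complete the second over
$\theta\pi(c)$.

Apply Proposition \ref{prp:exist} with $i=0$, $f(x,b)=x$ and $\bar g(x,b)=b$. We get a morphism
$\tau:Z\to X$ such that $\tau(x,b)$ lies over $b$ and within $\ve/2$ of $x$. By Proposition
\ref{prp:unique}, the morphism $x\mapsto\tau(x,\pi(x))$ equals $x\mapsto a.x$ for some $a\in A$. This
element moves every point by at most $\ve/2$. After replacing $\tau$ by $(-a).\tau$, we have
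\begin{equation}\label{eq:unit}
\pi(\tau(x,b))=b,\qquad\dist(\tau(x,b),x)\le\ve,\qquad\tau(x,\pi(x))=x.
\end{equation}

Let $P_x$ be the fiber of $\theta$ through $\pi(x)$. We claim that
\begin{equation}\label{eq:compose}
\tau(\tau(x,b),b')=\tau(x,b')\qquad\text{for all }b,b'\in P_x .
\end{equation}
Fix $x$ and $b$. As functions of $b'$, both sides are morphisms from the nilspace $P_x$ to $X$. By
\eqref{eq:unit}, they have the same projection to $B$, they are within $3\ve$ of each other, and they agree
at $b'=b$. So they are equal by Proposition \ref{prp:unique}.

\subsection{Proof of Proposition \ref{prp:fine}}\label{sc:quotient}

Write $x\approx y$ if $\pi(y)\in P_x$ and $y=\tau(x,\pi(y))$. This relation is closed because $\tau$ is
continuous. It is reflexive by \eqref{eq:unit} and transitive by \eqref{eq:compose}. It is symmetric
because $\tau(\tau(x,b),\pi(x))=\tau(x,\pi(x))=x$. Let $\f:X\to Y=X/{\approx}$ be the quotient map, which
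is $\ve$-fine by \eqref{eq:unit}.

We check that $\f$ is a fibration. Let $\lambda$ be a corner and $c$ a cube of $X$, with
$c(\om)\approx\lambda(\om)$ for $\om\ne\vec1$. As $\theta$ is a fibration, $\pi(\lambda)$ extends to a cube
$b$ of $B$ with $\theta(b)=\theta\pi(c)$. Then $(c,b)$ is a cube of $Z$, so $\tau(c,b)$ is a cube of $X$.
By the definition of $\approx$, this cube extends $\lambda$ and has the same image in $Y$ as $c$.

It remains to see that $Y$ is Lie-fibered. By (N2) and (N4), it is a nilspace of degree at most $s$, the
group $A_s(Y)$ is a quotient of $A$, and the fibers of $Y\to\pi(Y)$ are the sets $\f(A.x)$. The map
$Y\to B'$ induced by $\theta\pi$ has the same fibers, since $\theta\pi(y)=\theta\pi(x)$ implies
$y\approx\tau(y,\pi(x))\in A.x$. We obtain a homeomorphism $\pi(Y)\to B'$. It is an isomorphism, because
on both sides the cubes are exactly the images of cubes of $X$. So $A_s(Y)$ is Lie and $\pi(Y)$ is
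Lie-fibered, as required.\qed

\section{Translations and equivariance}\label{sc:translations}

This section contains the proofs of Theorems \ref{th:toral}, \ref{th:functor} and \ref{th:main}.

Let $\f:X\to Y$ be a morphism of nilspaces that is surjective on cubes, such as $\pi$ or any fibration.
If $g\in\Aut_i(X)$ permutes the fibers of $\f$, it induces a homeomorphism $\f_*g$ of $Y$. This is an
$i$-translation, since $[\f_*g]_F.\f(c)=\f([g]_F.c)$. Such $g$ form a subgroup, on which $\f_*$ is a
continuous homomorphism. For $\f=\pi$, this subgroup is all of $\Aut_i(X)$.

The theorems will follow from the next proposition.

\begin{prp}\label{prp:local}
Let $X$ be a Lie-fibered nilspace and let $i\ge1$.
\begin{enumerate}
\item The group $\Aut_i(X)$ is Lie, and the stabilizer of each point is discrete.
\item For every $\ve>0$ there is $\delta>0$ such that, if $x\sim_{i-1}y$ and $\dist(x,y)\le\delta$, then
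$y=g(x)$ for some $g\in\Aut_i^\circ(X)$ with $\|g\|\le\ve$.
\item Each $\sim_{i-1}$-class is a finite union of $\Aut_i^\circ(X)$-orbits, which are open and closed in
that class.
\end{enumerate}
\end{prp}

\subsection{Small translations}

\begin{lem}\label{lem:lift-translation}
Let $X$ be a nilspace of degree at most $s$ whose top structure group $A$ is Lie, and let $1\le i\le s$.
For every $\ve>0$ there is $\delta>0$ such that each $h\in\Aut_i(\pi(X))$ with $\|h\|\le\delta$ equals
$\pi_*g$ for some $g\in\Aut_i(X)$ with $\|g\|\le\ve$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prp:exist} with $Z=X$, $f=\Id$ and $\bar g=h\pi$. We get a continuous map $g$ with
$\pi g=h\pi$ and $\|g\|\le\ve$, such that $\llcorner^i(c;g(c))$ is a cube for all $c\in C^{s+1-i}(X)$.
This is a known criterion for translations (compare \cite[Proposition 2.13]{GMV2}), and we include the
argument.

Let $c\in C^{s+1}(X)$ and $F=\{\om_1=\ldots=\om_i=1\}$. For $0\le j\le i$, consider the cube
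\[
c_j(\om)=c(\om_1,\ldots,\om_j,1,\ldots,1,\om_{i+1},\ldots,\om_{s+1}).
\]
Then $[g]_F.c_0=\llcorner^i(c|_F;g(c|_F))$ is a cube. Splitting along the $j$-th coordinate, we can write
\[
c_j=[v,w],\qquad[g]_F.c_{j-1}=[w,w'],\qquad[g]_F.c_j=[v,w'].
\]
By gluing and induction on $j$, the configuration $[g]_F.c_i=[g]_F.c$ is a cube. The same holds for every
face of codimension $i$, by symmetry. It also holds for larger faces, which are disjoint unions of these.
Cubes of higher dimension are then covered by (N3), and those of lower dimension by adding dummy
coordinates.

It remains to show that $g$ is bijective. Let $F$ be a face of codimension $1$ and $F'$ an edge of
$\{0,1\}^{s+1}$, with $F\cap F'=\{\vec1\}$. For $a\in A$, apply $[g]_F$ and $[a]_{F'}$ to the constant
cube at $x$, in both orders. The two resulting cubes agree away from $\vec1$, so $g(a.x)=a.g(x)$. Thus $g$
commutes with $A$ and covers the bijection $h$, so it is a bijection.
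\end{proof}

We also use the extension theorem of Iwasawa and Gleason \cite{Iwa49,Gle51}: if a second countable
Hausdorff group $G$ has a closed normal subgroup $N$ such that $N$ and $G/N$ are Lie groups, then $G$ is a
Lie group.

\begin{proof}[Proof of Proposition \ref{prp:local}]
We use induction on the degree $s$ of $X$, the case $s=0$ being trivial. Put $A=A_s(X)$.

(1) Stabilizers are discrete by Corollary \ref{cor:rigid}. The homomorphism
$\pi_*:\Aut_1(X)\to\Aut_1(\pi(X))$ is open by Lemma \ref{lem:lift-translation}. So, if $N$ is its kernel,
$\Aut_1(X)/N$ is isomorphic to an open subgroup of a Lie group. By Proposition \ref{prp:unique}, $N$
contains $A$ as an open subgroup, so $N$ is Lie too. Hence $\Aut_1(X)$ is Lie, and so is its closed
subgroup $\Aut_i(X)$.

(2) By (1), all sufficiently small elements of $\Aut_i(X)$ lie in $\Aut_i^\circ(X)$, so it is enough to
find $g$ in $\Aut_i(X)$. If $i>s$, then $x=y$. Otherwise, the induction hypothesis gives a small
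$i$-translation taking $\pi(x)$ to $\pi(y)$, and Lemma \ref{lem:lift-translation} lifts it to a small
$g_0\in\Aut_i(X)$. Then $y=a.g_0(x)$ for some $a\in A\subseteq\Aut_i(X)$, and $a$ is small because
$g_0(x)$ is close to $y$. Take $g=a.g_0$.

(3) If $g\in\Aut_i(X)$, then $\llcorner^i(x;g(x))$ is a cube, so each orbit lies in one class. The orbits
are open in this class by (2), and the class is compact.
\end{proof}

\subsection{Proof of Theorem \ref{th:toral}}

By Proposition \ref{prp:local}(1), $G$ is a Lie group and $\Gamma$ is discrete. The commutator map
$G_i\times G_j\to\Aut_{i+j}(X)$ has connected image containing the identity, so the $G_i$ form a
filtration. By parts (2) and (3) of the proposition, the map $G_i/(\Gamma\cap G_i)\to G_i.x_0$ is a
homeomorphism onto a compact set. So $\Gamma$ is compatible with the filtration. Since $X$ is connected
and is a single $\sim_0$-class, the case $i=1$ shows that $G/\Gamma\to X$ is a homeomorphism.

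The group $\HK^n(G_\bullet)$ acts on $C^n(X)$, and we must show that every cube is in the orbit of the
constant cube at $x_0$. As $C^n(X)$ is connected, it is enough to prove that the orbits are open.

Let $c'$ be a cube close to a given cube $c$. We move $c'$ to $c$ one vertex at a time, listing the
vertices $\nu$ in order of increasing $|\nu|$. At $\nu=\vec0$, we apply to all of $c'$ a small element of
$G$ taking $c'(\vec0)$ to $c(\vec0)$. Now let $\nu\ne\vec0$, and suppose that $c$ and $c'$ agree at all
earlier vertices. Comparing them on the face $\{\om\le\nu\}$ shows that $c'(\nu)\sim_{|\nu|-1}c(\nu)$.
By Proposition \ref{prp:local}(2), some small $g\in G_{|\nu|}$ takes $c'(\nu)$ to $c(\nu)$. Replace $c'$
by $[g]_F.c'$, where $F=\{\om\ge\nu\}$ has codimension $|\nu|$. This corrects the vertex $\nu$, leaves the
earlier vertices unchanged, and keeps $c'$ close to $c$. If $c'$ was close enough at the start, then all
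$2^n$ steps can be carried out, and they end at $c$.\qed

\subsection{Proof of Theorem \ref{th:functor}}

Let $g\in\Aut_i(X)$ with $\|g\|$ small. Each fiber of $\f$ is a nilspace, and the morphism $\f\circ g$
maps it to a set of diameter at most $\kappa'(Y)$. By Corollary \ref{cor:rigid}, this set is a point.
The same applies to $g^{-1}$, so $g$ permutes the fibers of $\f$. A connected group is generated by any
neighborhood of the identity. Hence $\f_*$ is defined on all of $\Aut_i^\circ(X)$, and its image $M$ lies
in $G'=\Aut_i^\circ(Y)$.

Fix $y\in Y$. By (N4), the $\sim_{i-1}$-class of $y$ is the image of a class in $X$. By Proposition
\ref{prp:local}(3), it is therefore a finite union of $M$-orbits, and hence so is $G'.y$. The stabilizer
of $y$ in $G'$ is discrete and thus countable, so $M$ has countable index in $G'$. Since $M$ is
$\sigma$-compact, Baire's theorem shows that it has non-empty interior. So $M$ is an open subgroup of the
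connected group $G'$, and $M=G'$.\qed

\subsection{Proof of Theorem \ref{th:main}}

Take $X_n$, $\f_n$ and $\f_{m,n}$ from Theorem \ref{th:invlim}, and fix $x\in X$. Each $X_n$ has degree at
most $s$, and it is strongly connected because $C^k(X_n)=\f_n(C^k(X))$. Put $G_i^{(n)}=\Aut_i^\circ(X_n)$
for $i\ge1$, and let $\Gamma^{(n)}$ be the stabilizer of $\f_n(x)$ in $G^{(n)}=G_0^{(n)}=G_1^{(n)}$.
Theorem \ref{th:toral} identifies $X_n$ with $\HK(G_\bullet^{(n)})/\Gamma^{(n)}$.

By Theorem \ref{th:functor}, the homomorphism $\psi_{m,n}=(\f_{m,n})_*$ maps $G_i^{(n)}$ onto $G_i^{(m)}$
for every $i$, and
\[
\f_{m,n}(g.\f_n(x))=\psi_{m,n}(g).\f_m(x)\qquad\text{for }g\in G^{(n)}.
\]
So $\psi_{m,n}(\Gamma^{(n)})\subseteq\Gamma^{(m)}$, and the map that $\psi_{m,n}$ induces between the
nilmanifolds is the fibration $\f_{m,n}$.\qed

\section{Inverse limits of dynamical systems}\label{sc:dyn}

Finally, we prove Theorem \ref{th:dyn}. Fix a compact symmetric set $S\subseteq H$ that generates a dense
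subgroup.

\begin{prp}\label{prp:equivariant}
Suppose that $H$ acts on a nilspace $X$ through a continuous homomorphism $H\to\Aut_1(X)$. Then the
fibration in Proposition \ref{prp:fine} can be chosen so that $H$ permutes its fibers.
\end{prp}

\begin{proof}
We add this requirement to the induction in Section \ref{sc:invlim}. The reduction in Section
\ref{sc:reduce} respects the action, because $K$ is central in $\Aut_1(X)$. In Section
\ref{sc:transport}, we first use the compactness of $S$ to decrease $\ve$ so that $\dist(x,y)\le\ve$
implies $\dist(h.x,h.y)\le\kappa/2$ for all $h\in S$. The group $H$ acts on $B$ through $\pi_*$, and by
induction we may choose $\theta$ so that $H$ permutes its fibers. Then
\[
h.\tau(x,b)=\tau(h.x,h.b)\qquad\text{for }h\in S,\ b\in P_x .
\]
Indeed, both sides are morphisms in $b\in P_x$. They lie over $h.b$, they are within $\kappa/2$ of $h.x$,
and they agree at $b=\pi(x)$. So Proposition \ref{prp:unique} applies.

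Thus $S$ preserves the relation $\approx$. Since this relation is closed, all of $H$ preserves it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dyn}]
Use Proposition \ref{prp:equivariant} to choose the maps $\f_n$ in the proof of Theorem \ref{th:invlim}.
We obtain continuous homomorphisms $\alpha_n:H\to\Aut_1(X_n)$ with $(H,X)=\varprojlim(H,X_n)$. Put
$G^{(n)}=\Aut_1^\circ(X_n)\,\alpha_n(H)$. This is an open subgroup of $\Aut_1(X_n)$, so it is a nilpotent
Lie group of class at most $s$. Fix $x\in X$, and let $\Gamma^{(n)}$ be the stabilizer of $\f_n(x)$ in
$G^{(n)}$, which is discrete.

By Proposition \ref{prp:local}(3), the orbits of $G^{(n)}$ are closed. They are $H$-invariant, so by
minimality there is only one. By Proposition \ref{prp:local}(2), the map $G^{(n)}/\Gamma^{(n)}\to X_n$ is
a homeomorphism. Both $\Aut_1^\circ(X_n)$ and $\alpha_n(H)$ permute the fibers of $\f_{m,n}$, the former
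by Theorem \ref{th:functor}. So $\psi_{m,n}=(\f_{m,n})_*$ is a continuous homomorphism
$G^{(n)}\to G^{(m)}$. It takes $\alpha_n(h)$ to $\alpha_m(h)$ and $\Gamma^{(n)}$ into $\Gamma^{(m)}$, and
it induces $\f_{m,n}$.
\end{proof}

\begin{thebibliography}{HKM10}

\bibitem[AM13]{AM13}
T. Austin and C. C. Moore, \emph{Continuity properties of measurable group cohomology},
Math. Ann. \textbf{356} (2013), 885--937.

\bibitem[BR26]{BR26}
N. Bihlmaier and N. Ruoff, \emph{A categorical approach to nilspace theory}, arXiv:2609.10415.

\bibitem[Can1]{Can1}
P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Anal. 2017, Paper No. 15.

\bibitem[Can2]{Can2}
P. Candela, \emph{Notes on compact nilspaces}, Discrete Anal. 2017, Paper No. 16.

\bibitem[CGS]{CGS}
P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{On nilspace systems and their morphisms},
Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1807.11510.

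\bibitem[CS12]{CS12}
O. Antol\'\i n Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms},
arXiv:1009.3825.

\bibitem[GGY]{GGY}
E. Glasner, Y. Gutman and X. Ye, \emph{Higher order regionally proximal equivalence relations for general
minimal group actions}, Adv. Math. \textbf{333} (2018), 1004--1041.

\bibitem[Gle50]{Gle50}
A. M. Gleason, \emph{Spaces with a compact Lie group of transformations},
Proc. Amer. Math. Soc. \textbf{1} (1950), 35--43.

\bibitem[Gle51]{Gle51}
A. M. Gleason, \emph{The structure of locally compact groups}, Duke Math. J. \textbf{18} (1951), 85--104.

\bibitem[GMV1]{GMV1}
Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces I},
J. Anal. Math. \textbf{140} (2020); arXiv:1605.08945.

\bibitem[GMV2]{GMV2}
Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces II: Representation as
nilmanifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1605.08948.

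\bibitem[GMV3]{GMV3}
Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces III: Inverse limit
representations and topological dynamics}, Adv. Math. \textbf{365} (2020); arXiv:1605.08950.

\bibitem[HK08]{HK08}
B. Host and B. Kra, \emph{Parallelepipeds, nilpotent groups and Gowers norms},
Bull. Soc. Math. France \textbf{136} (2008), 405--437.

\bibitem[HKM10]{HKM10}
B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical
systems}, Adv. Math. \textbf{224} (2010), 103--129.

\bibitem[Iwa49]{Iwa49}
K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) \textbf{50} (1949), 507--558.

\bibitem[VJ26]{VJ26}
P. Van Den Eeckhaut and A. Jamneshan, \emph{Local rigidity of self-joinings and factors of
pro-nilsystems}, arXiv:2604.02089.

\end{thebibliography}
\end{document}
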